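\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kb}{\bar{k}}
\newcommand{\kt}{\tilde{k}}
\newcommand{\OO}{\mathcal{O}}

\title{An elementary proof of the Riccati--Weierstrass classification of first order differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumbhakar, Roy and Srinivasan showed that a first order differential equation with a nonalgebraic solution in an iterated strongly normal extension is of Riccati or Weierstrass type. We give a short proof of their theorem, including its refinements for autonomous equations and for a single strongly normal extension. The proof starts from the definition of strong normality and needs only linear disjointness and textbook facts on algebraic curves. It makes no appeal to differential Galois groups, to model theory or to the classification of equations without movable singularities.
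\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $k$ is an ordinary differential field of characteristic zero whose field of constants $C$ is algebraically closed. Fix an irreducible polynomial $f\in k[Y,Z]$ of positive degree in $Z$. Solutions of $f(y,y')=0$ are always taken in differential field extensions of $k$ with no new constants. A solution $u$ that is not algebraic over $k$ generates a differential field $k(u,u')$ of transcendence degree one. Up to isomorphism this field depends only on $f$, and it is denoted by $k(f)$. For an algebraic extension $\kt$ of $k$, we write $\kt(f)$ for the compositum of $\kt$ and $k(f)$ in an algebraic closure of $k(f)$.

Among the equations that have a nonalgebraic solution, Kumbhakar, Roy and Srinivasan \cite{KRS} single out two kinds.

\begin{enumerate}[(I)]
\item (\emph{Riccati type}) For some finite extension $\kt$ of $k$, the field $\kt(f)$ is finite over a subfield $\kt(t)$, where
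\begin{equation}\label{R}
t'=a_2t^2+a_1t+a_0,\qquad a_0,a_1,a_2\in\kt\ \text{ not all zero}.
\end{equation}
\item (\emph{Weierstrass type}) For some finite extension $\kt$ of $k$, the field $\kt(f)$ is finite over a subfield $\kt(t,t')$, where
\begin{equation}\label{W}
(t')^2=\alpha^2(4t^3-g_2t-g_3),\qquad \alpha\in\kt,\quad g_2,g_3\in C,\quad g_2^3\neq 27g_3^2.
\end{equation}
\end{enumerate}

The purpose of this article is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{KRS}}]\label{main}
Let $E$ be an iterated strongly normal extension of $k$ that contains a nonalgebraic solution of $f(y,y')=0$.
\begin{enumerate}[(i)]
\item The equation is of Riccati type or of Weierstrass type.
\item If $k=C$ and the equation is of Riccati type, then some nonzero $t\in C(f)$ satisfies $t'=1$, or $t'=ct$ with $c\in C\setminus\{0\}$.
\item Assume that $E$ is strongly normal over $k$. If the equation is of Riccati type, one can arrange in \textup{(I)} that $\kt(f)=\kt(t)$. If it is of Weierstrass type, one can arrange in \textup{(II)} that $\kt(f)=\kt(t,t')$.
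\end{enumerate}
\end{theorem}

The autonomous case goes back to Noordman, van der Put and Top \cite{NPT}. For general $k$ we know of three routes to the theorem, and we describe them before turning to ours.

\subsection{Differential Galois groups \cite{KRS}, \cite{KS}}
The original proof decomposes the Galois group into a linear group and an abelian variety. The linear part is treated by means of Borel subgroups and a structure theorem for subfields of liouvillian extensions, derived there from Andr\'e's theory of solution algebras. The abelian part is treated by Kolchin's theorem on strongly normal extensions of transcendence degree one. A descent lemma, with separate Riccati and Weierstrass cases, then carries the result down the tower one step at a time. Kumbhakar and Srinivasan \cite{KS} have extended the group theoretic method to equations of higher order.

\subsection{Movable singularities \cite{Mat}, \cite{Bui}, \cite{Nis81}, \cite{Nis89a}, \cite{Nis89b}}
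Following Painlev\'e, Nishioka showed that a differential field depending algebraically on arbitrary constants is finite over one depending rationally on them. In transcendence degree one the latter has no movable singularities, so the classification of Fuchs and Poincar\'e applies to it. Algebraic proofs of that classification are given by Matsuda \cite{Mat} and Buium \cite{Bui}; see also \cite{MP}. As pointed out in \cite{KS}, the case of a single strongly normal extension was first obtained in this way.

\subsection{Binding groups \cite{FLLN}}
Freitag, Le\'on S\'anchez, Li and Nagloo prove a model theoretic statement \cite[Theorem 3.3]{FLLN} that implies part (i). Their argument is brief, but it rests on the theory of binding groups, on Hrushovski's classification of group actions on strongly minimal sets, and on results of Jaoui--Moosa and Kolchin that supply the differential equation in each of the five resulting cases.

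\subsection{The present proof}
Our route is closest to the second, and its intermediate statements are essentially known. Theorem \ref{split} belongs to the work of Matsuda and Nishioka, and Proposition \ref{integral} is the link between strong normality and arbitrary constants studied in \cite{Nis89b}. Proposition \ref{descent} is the theorem of Painlev\'e and Nishioka just mentioned; compare \cite[Lemma 3.6]{JM}. What we contribute is a short and complete proof of the whole chain, which quotes none of these results.

There are two economies. First, the classical route passes through the absence of movable singularities, and must then prove Poincar\'e's theorems in positive genus from that property. We keep the stronger information that the field is generated by constants after a base change. The constancy of the $j$-invariant is then immediate, and one auxiliary derivation bounds the genus. Second, one lemma of linear algebra serves both to produce a new constant and to descend to $\kb$. The descent takes a single step, whatever the length of the tower and whatever the genus.

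Some of the devices are also borrowed. Lemma \ref{disjoint} is the classical shortest relation argument; see \cite[Chapter II, \S1]{Kol73} for derivations, and \cite[Lemma 6.2]{KRS} and \cite{KS} for similar uses with automorphisms. The independent copies in Proposition \ref{descent} are the Morley sequences of stability theory. Regular derivations and the computation in genus zero come from \cite{Mat}. The genus bound is a form of the fact that a curve of genus at least two carries no nonzero regular vector field, which is familiar in this subject from \cite{Bui} and \cite{MP}.

\subsection*{Organisation of the paper}
Section \ref{prelim} lists the facts that we quote, and Section \ref{outline} explains the plan. Section \ref{splitsection} classifies the function fields that are generated by constants after a base change. Sections \ref{SN} and \ref{ISN} deduce Theorem \ref{main}.

\section{Differential fields and function fields}\label{prelim}

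All fields have characteristic zero. A bar denotes an algebraic closure, and $C_F$ denotes the field of constants of a differential field $F$. The derivation of $F$ extends uniquely to $\overline F$, and $C_{\overline F}=\overline{C_F}$.

\subsection{Strongly normal extensions \cite{Kol53}, \cite{Kol73}}
We use two properties of a strongly normal extension $E_1$ of $E_0$. One is that $C_{E_1}=C_{E_0}$. The other is part of the definition:
\begin{enumerate}
\item[(SN)] If $\Omega\supseteq E_1$ is a differential field and $\sigma\colon E_1\to\Omega$ is a differential $E_0$-embedding, then $E_1\subseteq\sigma(E_1)\,C_\Omega$.
\end{enumerate}
An \emph{iterated strongly normal extension} of $k$ is the top of a finite tower of strongly normal extensions starting at $k$.

\subsection{Linear disjointness \cite[Chapter VIII]{Lang}}
Let $A$ and $B$ be extensions of a field $b$.
\begin{enumerate}
\item[(L1)] If $A$ and $B$ are linearly disjoint over $b$, and $b\subseteq A_0\subseteq A$ is an intermediate field, then $A$ and $A_0B$ are linearly disjoint over $A_0$. In particular, $A\cap A_0B=A_0$.
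\item[(L2)] If $b$ is algebraically closed, then $A\otimes_bB$ is a domain. We call its field of fractions $B_A$ the \emph{base change} of $B$ to $A$. If moreover $A$ and $B$ lie in a common field and are algebraically independent over $b$, then they are linearly disjoint, so that $AB=B_A$.
\end{enumerate}
When $A$ and $B$ are differential extensions of $b$, we give $B_A$ the unique derivation extending theirs.

\subsection{Function fields \cite[Chapters 1, 3 and 4]{Sti}, \cite[Chapters II and III]{Sil}}
By a \emph{function field} $B/b$ we mean a finitely generated extension of transcendence degree one of an \emph{algebraically closed} field $b$. A place $P$ of $B/b$ has valuation $v_P$ and valuation ring $\OO_P$. Besides L\"uroth's theorem and the Riemann--Hurwitz formula, we use the following.
\begin{enumerate}
\item[(F1)] An element of $B$ without poles lies in $b$. The genus is the dimension over $b$ of the space of holomorphic differentials. It is zero if and only if $B=b(t)$ for some $t$.
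\item[(F2)] Let $M\supseteq b$ be algebraically closed. If $X$ is the nonsingular projective model of $B/b$, then $X\times_bM$ is that of $B_M/M$. Hence base change preserves the genus and, in genus one, the $j$-invariant. Each place of $B/b$ extends to $B_M/M$, and the ring of each place of $B_M/M$ is a localisation of $M\otimes_bA$ for some $b$-subalgebra $A$ of $B$.
\item[(F3)] An equation $s^2=4t^3-g_2t-g_3$ with $g_2^3\ne27g_3^2$ defines a function field of genus one, on which $dt/s$ is holomorphic. Conversely, let $B/b$ have genus one, with $j$-invariant in an algebraically closed subfield $b_0$ of $b$, and let $P$ be any place. Then $B=b(t,s)$, where $t,s$ satisfy such an equation with $g_2,g_3\in b_0$, and $v_P(t)=-2$, $v_P(s)=-3$.
\end{enumerate}

\section{Outline of the argument}\label{outline}

Let $K/\kb$ be a \emph{differential function field}, that is, a function field with a derivation extending that of $\kb$. Let $M$ be a differential field extension of $\kb$; we allow $M$ to have new constants. A \emph{first integral} of $K$ over $M$ is a constant of $K_M$ that does not lie in $M$. We say that $M$ \emph{splits} $K$ if $K_M$ is generated over $M$ by its constants, and that $K$ is \emph{split} if such an $M$ exists. This is what Nishioka calls rational dependence on arbitrary constants. For example, if $K=\kb(t)$ with $t'\in\kb$, and $m\in M$ satisfies $m'=t'$, then $t-m$ is a first integral and $M$ splits $K$.

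The proof has three parts.
\begin{enumerate}[(1)]
\item A split field with no new constants is generated by a solution of a Riccati or a Weierstrass equation (Theorem \ref{split}).
\item Under the hypothesis of Theorem \ref{main}, the field $\kb(f)$ has a first integral over some $M$. It is split if $E$ is strongly normal over $k$ (Proposition \ref{integral}).
\item A field with a first integral has a split subfield other than $\kb$ (Proposition \ref{descent}).
\end{enumerate}

\section{Split differential function fields}\label{splitsection}

In the first lemma, $\theta$ will be either a derivation or $\tau-\mathrm{id}$ for an automorphism $\tau$.

\begin{lemma}\label{disjoint}
Let $B$ and $L$ be subfields of a field $\Omega$. Let $\theta\colon\Omega\to\Omega$ be a $B$-linear map with kernel $B$ such that $\theta(L)\subseteq L$.
\begin{enumerate}[(a)]
\item The fields $L$ and $B$ are linearly disjoint over $L\cap B$.
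\item Let $M$ be a subfield of $L$ and let $x\in L$. If $x\in MB$, then $x\in M(L\cap B)$. If $x$ is algebraic over $MB$, then it is algebraic over $M(L\cap B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, choose a shortest relation $\sum l_ib_i=0$ with $l_i\in L$, $l_1=1$ and the $b_i\in B$ linearly independent over $L\cap B$. Since $\theta(1)=0$, the relation $\sum\theta(l_i)b_i=0$ is shorter, hence trivial. So every $l_i$ lies in $L\cap B$, a contradiction.

By (a) and (L1), the fields $L$ and $MB$ are linearly disjoint over $M(L\cap B)$. Applying this to $1,x$, or to the powers of $x$, gives (b).
\end{proof}

Call a derivation $\partial$ of a function field $F/M$ \emph{regular} if $\partial\OO_P\subseteq\OO_P$ for every place $P$ of $F/M$. We do not require $\partial$ to vanish on $M$.

\begin{lemma}\label{regular}
Let $B/b$ and $F/M$ be function fields with $b\subseteq M$ and $B\subseteq F$, and let $\partial$ be a derivation of $F$ that vanishes on $b$.
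\begin{enumerate}[(a)]
\item If $F=B_M$, $\partial B=0$ and $\partial M\subseteq M$, then $\partial$ is regular.
\item If $\partial$ is regular and $h\,dx$ is a holomorphic differential of $B/b$, then $h\,\partial x\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivation preserves the rings $M\otimes_bA$ of (F2), and hence their localisations.

(b) Let $P$ be a place of $F/M$. The ring $\OO_P\cap B$ is either $B$ or the ring of a place of $B/b$. In both cases $h\,dx=a\,dz$ for some $a,z\in\OO_P\cap B$. As $\partial\colon B\to F$ is a $b$-derivation, we get $h\,\partial x=a\,\partial z\in\OO_P$. Thus $h\,\partial x$ has no poles.
\end{proof}

\begin{theorem}\label{split}
Let $K/\kb$ be a split differential function field with $C_K=C$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $K=\kb(t)$, where $t$ satisfies a Riccati equation \eqref{R} over $\kb$.
\item $K=\kb(t,t')$, where $t$ satisfies a Weierstrass equation \eqref{W} over $\kb$.
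\end{enumerate}
Moreover, no element of $K\setminus\kb$ satisfies a Weierstrass equation over $\kb$ in case \textup{(a)}, or a Riccati equation over $\kb$ in case \textup{(b)}.
\end{theorem}

\begin{proof}
Let $M$ split $K$. Then $\overline M$ splits $K$ too, so we may assume that $M$, and with it $C_M$, is algebraically closed. Put $F=K_M$ and $N=C_F$, so that
\[
F=MK=MN.
\]
By Lemma \ref{disjoint}(a), $M$ and $N$ are linearly disjoint over $C_M$. We have $F=MN_1$ for some finitely generated extension $N_1\subseteq N$ of $C_M$, and then $N=N_1$ by (L1). Hence $N/C_M$ is a function field, and $F/M$ is the base change both of $K/\kb$ and of $N/C_M$. All three therefore have the same genus $g$.

\smallskip
\emph{Step 1: $g\leq1$.} Choose $\xi\in N$ transcendental over $C_M$. By Lemma \ref{disjoint}(a), $K$ and $N$ are linearly disjoint over $C_K=C$. So $\xi$ is transcendental over $KC_M$, by (L1). Let $(m_i)$ be a transcendence basis of $M$ over $\kb C_M$. By (L1) again, it is a transcendence basis of $F$ over $KC_M$. Hence one of the $KC_M$-derivations $\partial=\partial/\partial m_i$ of $F$ satisfies $\partial\xi\ne0$. This derivation vanishes on $K$, and it preserves $M$ because $M$ is algebraic over the field generated by $\kb C_M$ and the $m_i$. It is therefore regular, by Lemma \ref{regular}(a).

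Now let $h_1\,d\xi$ and $h_2\,d\xi$ be nonzero holomorphic differentials of $N/C_M$. By Lemma \ref{regular}(b), both $h_1\partial\xi$ and $h_2\partial\xi$ lie in $M$. Thus $h_1/h_2\in M\cap N=C_M$, which proves that $g\le1$.

\smallskip
\emph{Step 2: the equations.} The given derivation $'$ of $F$ vanishes on $N$ and preserves $M$, so it is regular by Lemma \ref{regular}(a). Since places of $K/\kb$ extend to $F/M$, it is regular on $K/\kb$ as well.

If $g=0$, write $K=\kb(t)$. Regularity at the finite places gives $t'\in\kb[t]$. Regularity at infinity, applied to $(1/t)'=-t'/t^2$, shows that this polynomial has degree at most two. It is nonzero because $C_K=C$. This is case (a).

If $g=1$, the common $j$-invariant of $K/\kb$ and $N/C_M$ lies in $\kb\cap C_M=C$. Take any place $P$ of $K/\kb$ and write $K=\kb(t,s)$ as in (F3), with $g_2,g_3\in C$. Lemma \ref{regular}(b), applied to the differential $dt/s$ of $C(t,s)/C$ inside $K/\kb$, gives $\alpha:=t'/s\in\kb$. Again $\alpha\neq0$ because $C_K=C$. Substituting $s=t'/\alpha$ gives case (b).

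\smallskip
\emph{Step 3: the last assertion.} A solution $w\in K\setminus\kb$ of a Weierstrass equation has $w'\ne0$, so $\kb(w,w')$ has genus one. In case (a), L\"uroth's theorem rules this out.

In case (b), let $P$ be any place, let $t,s$ be chosen for $P$ as in Step 2, and let $z$ be a uniformiser at $P$. Writing $x\in K\setminus\{0\}$ as a unit times a power of $z$, we see from regularity that
\[
x'/x-v_P(x)\,z'/z\in\OO_P.
\]
Since $t'/t=\alpha s/t$ has order $-1$ at $P$, so does $z'/z$. Hence so does $x'/x$ whenever $v_P(x)\ne0$. Suppose that $r\in K\setminus\kb$ satisfies a Riccati equation. Then $\kb(r)$ is closed under the derivation, so for every $P$ it contains an element of order $-1$ at $P$. Thus $K$ is unramified over $\kb(r)$, and the Riemann--Hurwitz formula gives the contradiction $0=-2[K:\kb(r)]$.
\end{proof}

\section{Function fields in strongly normal extensions}\label{SN}

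\begin{proposition}\label{integral}
Let $k\subseteq E_0\subseteq E_1$ be differential fields with $E_1$ strongly normal over $E_0$. Let $K/\kb$ be a differential function field contained in $\overline{E_1}$ but not in $\overline{E_0}$. Then $K$ has a first integral over some $M$. If $K\subseteq\kb E_1$, then $K$ is split.
\end{proposition}

\begin{proof}
Let $\Omega$ be the field of fractions of $\overline{E_1}\otimes_{\overline{E_0}}\overline{E_1}$, a differential field by (L2). Identify $\overline{E_1}$ with the first factor, and let $M$ be the second factor. Applying (SN) to the embedding of $E_1$ in the second factor, we obtain
\[
E_1\subseteq MC_\Omega .
\]
Choose $u\in K\setminus\overline{E_0}$. By construction $u$ is transcendental over $M$, so the differential subfield $L=MK$ of $\Omega$ is $K_M$, by (L2).

We apply Lemma \ref{disjoint}(b) to the derivation of $\Omega$, with $B=C_\Omega$ and $L\cap B=C_L$. The element $u$ is algebraic over $E_1$, hence over $MC_\Omega$, hence over $MC_L$. Therefore $C_L\not\subseteq M$, which is the first claim. If $K\subseteq\kb E_1$, then $K\subseteq MC_\Omega$, and the same lemma gives $K\subseteq MC_L$. Thus $L=MC_L$.
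\end{proof}

\section{Function fields in iterated strongly normal extensions}\label{ISN}

\begin{proposition}\label{descent}
Suppose that a differential function field $K/\kb$ has a first integral over some $M_0$. Then there is a split differential function field $K_0/\kb$ with $K_0\subseteq K$.
\end{proposition}

\begin{proof}
Take copies $M_n$ of $M_0$, for $n\in\mathbb Z$. Let $M$ be the field of fractions of their tensor product over $\kb$, and put $F=K_M$. Let $\tau$ be the differential $K$-automorphism of $F$ that shifts each $M_n$ to $M_{n+1}$.

The fixed field of $\tau$ is $K$. To see this, let $F_I$ be the field generated by $K$ and the $M_n$ with $n\in I$. Any $x\in F$ lies in $F_I$ for some finite $I\subset\mathbb Z$. If $\tau x=x$, then $x$ also lies in $F_J$ for a translate $J$ of $I$ that is disjoint from $I$. But $F_I$ and $F_J$ are linearly disjoint over $K$, so $x\in K$.

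The differential field $L=MC_F$ is stable under $\tau$ and is contained in $F=MK$. Lemma \ref{disjoint}(b), with $\theta=\tau-\mathrm{id}$ and $B=K$, therefore gives
\[
MC_F=MK_0,\qquad\text{where }K_0=L\cap K .
\]
The given first integral lies in $C_F$. It does not lie in $M$, because $M\cap M_0K=M_0$ by (L1). Hence $K_0\neq\kb$. So $K_0/\kb$ is a differential function field, and the displayed equality says that $M$ splits it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in E$ be a nonalgebraic solution and put $K=\kb(u,u')=\kb(f)\subseteq\overline E$. Since $C_{\overline E}=C$, we have $C_K=C$.

(i) Let $k=E_0\subseteq\dots\subseteq E_n=E$ be a tower of strongly normal extensions, and let $i\geq1$ be the least index for which $u$ is algebraic over $E_i$. Proposition \ref{integral}, applied to $E_{i-1}\subseteq E_i$, provides a first integral of $K$. By Proposition \ref{descent} and Theorem \ref{split}, some $t\in K\setminus\kb$ satisfies a Riccati or a Weierstrass equation over $\kb$. Choose a finite extension $\kt$ of $k$ that contains the coefficients of this equation and for which $t\in\kt(f)$. As $t$ is transcendental over $\kt$, the field $\kt(f)$ is finite over $\kt(t)$, and hence over $\kt(t,t')$.

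(ii) Here $\kt=C$, and some $r\in C(f)\setminus C$ satisfies $r'=q(r)$, where $q$ is a nonzero polynomial over $C$ of degree at most two. Factor $q$ and choose $t$ from the following table, in which $a\ne0$ and $c_1\ne c_2$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
q(r)& a & a(r-c_1) & a(r-c_1)^2 & a(r-c_1)(r-c_2)\\ \hline
t & r/a & r-c_1 & -1/\bigl(a(r-c_1)\bigr) & (r-c_1)/(r-c_2)\\
t' & 1 & at & 1 & a(c_1-c_2)\,t
\end{array}
\]

(iii) Since $K\subseteq\kb E$, Proposition \ref{integral} shows that $K$ itself is split, so Theorem \ref{split} applies to $K$. By the last assertion of that theorem, we are in case (a) if the equation is of Riccati type and in case (b) if it is of Weierstrass type. Let $t$ be the generator so obtained. Choose $\kt$ as in (i), and enlarge it to contain the finitely many coefficients needed to express $u$ and $u'$ rationally in $t$ and $t'$. Then $\kt(f)=\kt(t,t')$, and in case (a) this field is $\kt(t)$.
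\end{proof}

\begin{remark}
An equation with a nonalgebraic solution that is of neither Riccati nor Weierstrass type is said in \cite{KRS} to be of \emph{general type}. For such an equation, Proposition \ref{descent} and Theorem \ref{split} show that $K=\kb(f)$ satisfies $C_{K_M}=C_M$ for every $M$. By induction on $n$, the field of fractions of the $n$-fold tensor power of $K$ over $\kb$ has field of constants $C$. It contains $n$ algebraically independent solutions. This recovers the implication left open in \cite[Conjecture 1.2]{KRS}, which was proved first in \cite{KS} and independently in \cite{FLLN}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bui} A. Buium, \emph{Differential function fields and moduli of algebraic varieties}, Lecture Notes in Math. 1226, Springer, 1986.

\bibitem{FLLN} J. Freitag, O. Le\'on S\'anchez, W. Li and J. Nagloo, \emph{On the number of independent solutions of algebraic differential equations}, with an appendix by M. F. Singer, arXiv:2603.12387, 2026.

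\bibitem{JM} R. Jin and R. Moosa, \emph{Internality of logarithmic-differential pullbacks}, Trans. Amer. Math. Soc. 373 (2020), 4863--4887.

\bibitem{Kol53} E. R. Kolchin, \emph{Galois theory of differential fields}, Amer. J. Math. 75 (1953), 753--824.

\bibitem{Kol73} E. R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem{KRS} P. Kumbhakar, U. Roy and V. R. Srinivasan, \emph{A classification of first order differential equations}, J. Algebra 644 (2024), 580--608; arXiv:2302.07083.

\bibitem{KS} P. Kumbhakar and V. R. Srinivasan, \emph{Strongly normal extensions and algebraic differential equations}, arXiv:2507.16435, 2025.

\bibitem{Lang} S. Lang, \emph{Algebra}, revised 3rd ed., Grad. Texts in Math. 211, Springer, 2002.

\bibitem{Mat} M. Matsuda, \emph{First order algebraic differential equations: a differential algebraic approach}, Lecture Notes in Math. 804, Springer, 1980.

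\bibitem{MP} G. Muntingh and M. van der Put, \emph{Order one equations with the Painlev\'e property}, Indag. Math. (N.S.) 18 (2007), 83--95.

\bibitem{Nis81} K. Nishioka, \emph{A theorem of Painlev\'e on parametric singularities of algebraic differential equations of the first order}, Osaka J. Math. 18 (1981), 249--255.

\bibitem{Nis89a} K. Nishioka, \emph{General solutions depending algebraically on arbitrary constants}, Nagoya Math. J. 113 (1989), 1--6.

\bibitem{Nis89b} K. Nishioka, \emph{Differential algebraic function fields depending rationally on arbitrary constants}, Nagoya Math. J. 113 (1989), 173--179.

\bibitem{NPT} M. P. Noordman, M. van der Put and J. Top, \emph{Autonomous first order differential equations}, Trans. Amer. Math. Soc. 375 (2022), 1653--1670.

\bibitem{Sil} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

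\bibitem{Sti} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Grad. Texts in Math. 254, Springer, 2009.

\end{thebibliography}

\end{document}
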